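\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rel}{\operatorname{Rel}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the Borel Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Csóka, Grabowski, Máthé, Pikhurko and Tyros that the local lemma has Borel solutions on graphs of subexponential growth. The induction from the classical proof of the local lemma is used to build a potential function which drops, on average, whenever a violated clause is resampled. A greedy choice of the new values then converges to a solution. No witness trees, entropy compression or tables of random bits are needed.
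\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textbf{Conventions.} We fix an integer $b>1$ and identify it with $\{0,\ldots,b-1\}$. The graph $G$ is oriented and may have loops; an unoriented graph is regarded as a symmetric oriented one. Its vertex set is $V$. The out-neighbourhood $\Var(x)$ of each vertex $x$ is assumed to be finite.

\vspace{5pt}\textbf{Local Lemma.} Each vertex $x$ plays two roles. It is a \emph{variable} with values in $b$, and it is a \emph{clause} constraining the variables in $\Var(x)$. A \emph{local rule} $\mathbf R$ specifies a set $\mathbf R(x)\subset b^{\Var(x)}$ for each $x$. An assignment $f\in b^V$ \emph{violates} $x$ if its restriction to $\Var(x)$ is not in $\mathbf R(x)$, and it \emph{satisfies} $\mathbf R$ if it violates no clause. Put $p(x):=1-|\mathbf R(x)|/b^{|\Var(x)|}$.

The dependency graph $\Rel(G)$ joins $x$ and $y$, possibly equal, when $\Var(x)\cap\Var(y)\neq\emptyset$. Let $\De\ge1$ be its maximal degree, a loop being counted once.

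\begin{theorem}[Lovász Local Lemma \cite{EL,Sp}]
If $p(x)<\frac1{e\De}$ for every $x\in V$, then some assignment satisfies $\mathbf R$.
\end{theorem}

\textbf{Borel Local Lemma.} Write $B(x,r)$ for the ball of radius $r$ about $x$ in $\Rel(G)$. This graph has \emph{uniformly subexponential growth} if for each $\eps>0$ we have $\sup_x|B(x,r)|<(1+\eps)^r$ for all large $r$. Borel graphs and rules are defined in Section~\ref{sec-alg}. Our aim is a simple proof of the following result of Csóka, Grabowski, Máthé, Pikhurko and Tyros \cite[Theorem~1.3 and Corollary~4.8]{C1}.

\begin{theorem}[Borel Local Lemma]\label{bll}
Let $\mathbf R$ be a Borel local rule on a Borel graph $G$, and let $\Rel(G)$ have uniformly subexponential growth. Suppose that
$$
p(x)<\frac{(\De-1)^{\De-1}}{\De^\De}\qquad\text{for every }x\in V,
$$
which holds in particular if $p(x)<\frac1{e\De}$ for every $x$. Then some Borel function $f\colon V\to b$ satisfies $\mathbf R$.
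\end{theorem}

Here $0^0=1$. We assume neither a bound on $|\Var(x)|$ nor a uniform gap in the inequality. We deduce the theorem from Theorem~\ref{main}, which has a slightly better constant and tolerates slow exponential growth.

\vspace{5pt}\textbf{Resampling without randomness.} Like Moser and Tardos \cite{MT}, we repeatedly \emph{resample} violated clauses, that is, give new values to their variables. To each ball we attach a bounded potential. On average over the new values, a resampling inside the ball lowers the potential by at least $\eps$, and a resampling just outside raises it by at most $1$. Each clause picks its new values greedily, so that its deviations from these averages nearly cancel over time. Up to a small error, the number of resamplings in a ball must then grow by a factor $1+\eps$ whenever the radius grows by one. Around a clause with the largest number of resamplings this is impossible, unless that number is bounded.

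\vspace{5pt}\textbf{Previous results.} The proof in \cite{C1}, revised in \cite{C2}, lets distant variables share random bits. It encodes a run of the algorithm by a decorated forest, restricts the forest to a ball, brings it to a normal form, and counts the normal forms. The simplest earlier proof we know is due to Bernshteyn and Yu \cite{BY}. They use a local probabilistic analysis of the Moser--Tardos algorithm to set up a second constraint problem, whose solutions are good tables of random bits. They solve it with an auxiliary Borel local lemma, and then run the algorithm on the resulting table. In the proof below, one induction (Lemma~\ref{ops}) replaces the analysis of runs, and one inner product replaces the search for a good table.

Several ingredients are borrowed. Growing a ball around the most often resampled clause comes from \cite[Lemma~4.6]{C1}. The induction follows the pattern of Erdős and Lovász \cite{EL} and Shearer \cite{Sh}; see also \cite{HV}. Norms of resampling operators were used by Achlioptas, Iliopoulos and Sinclair \cite{AIS}, and their commutation by Harris, Iliopoulos and Kolmogorov \cite{HIK}, in both cases to estimate sums over witnesses. The greedy rule is Blackwell's approachability strategy \cite{Bl}. Conley and Tamuz \cite{CT} found Borel unfriendly colourings on graphs of subexponential growth by local changes that decrease an energy. Charging resamplings to outside disturbances also appears in the dynamic local lemma of \cite{HMRST}. What we have not seen elsewhere is the inductive construction of the potential and its use for the Borel local lemma.

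The papers \cite{C1,C2,BY} contain more than Theorem~\ref{bll}. We do not reprove the tail bounds of \cite{C1,C2} for the algorithm with shared bits, since we have no need of that algorithm. Nor do we treat the general random variables allowed in \cite{BY}.

\subsection{Basic notation and definitions}\mbox{}

Two clauses are \emph{neighbours} if they are distinct and share a variable. Thus a clause has at most $\De-1$ neighbours. For a finite set $F\subset V$ we put $\Var(F):=\bigcup_{x\in F}\Var(x)$, and we let $\partial F$ be the set of clauses outside $F$ with a neighbour in $F$.

For a function $g$ on $b^V$, let $\E_Fg(f)$ be the average of $g$ over the finitely many assignments which agree with $f$ outside $\Var(F)$. We write $\E_x$ for $\E_{\{x\}}$. Note that $\E_F\E_{F'}=\E_{F\cup F'}$, and that a factor which does not depend on the variables in $\Var(F)$ can be pulled out of $\E_F$. Inequalities between functions are pointwise.

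\section{The resampling algorithm}\label{sec-alg}

\subsection{Borel graphs}\mbox{}

The graph $G$ is \emph{Borel} if $V$ is a standard Borel space and the edge set is Borel in $V\times V$. By the isomorphism theorem \cite[Theorem~15.6]{Ke} we may take $V$ to be a Borel subset of $[0,1]$. Finite sets of vertices are always listed in increasing order. In this way $\mathbf R(x)$ becomes a finite set of words over $b$. There are countably many such sets, and $\mathbf R$ is \emph{Borel} if each of them occurs on a Borel set of vertices.\footnote{In \cite{C1} the edges and the order on $\Var(x)$ come from a sequence of Borel partial injections. The permutation taking that order to ours is a Borel function of $x$, so graphs and rules which are Borel in the sense of \cite{C1} are Borel in our sense.}

\subsection{Resampling without randomness}\label{alg}\mbox{}

Until the end of Subsection~\ref{analysis} we fix a Borel graph $G$, a Borel local rule $\mathbf R$, an integer $d\ge2$ and reals $q,\eps>0$. We assume that each clause has at most $d$ neighbours, and that
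\begin{equation}\label{ass}
q<\frac{(d-1)^{d-1}}{d^d}\qquad\text{and}\qquad p(x)\le p:=q^{1+\eps}\quad\text{for all }x\in V.
\end{equation}
The algorithm is steered by the following potentials, which are constructed in Section~\ref{sec-pot}.

\begin{prop}\label{pot}
There is a constant $C_0=C_0(d,q,\eps)$ with the following property. For every finite $F\subset V$ there is a function $h_F\colon b^V\to\R$, depending only on the variables in $\Var(F)$, such that $0\le h_F\le C_0|F\cup\partial F|$ and
\begin{enumerate}[(i),nosep]
\item $\E_xh_F(f)\le h_F(f)-\eps$ if $x\in F$ and $f$ violates $x$,
\item $\E_xh_F(f)\le h_F(f)+1$ if $x\in\partial F$.
\end{enumerate}
\end{prop}

Fix an integer $n\ge1$, and put $L:=\max_x|B(x,n)|$ and $M:=C_0L$. For $0\le r<n$ the function $h_{y,r}:=h_{B(y,r)}$ takes values in $[0,M]$. The \emph{error vector} of an assignment $f$ at a clause $x$ is
$$
\xi_x(f):=\big(h_{y,r}(f)-\E_xh_{y,r}(f)\big)_{y\in B(x,n),\ 0\le r<n}.
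$$
We have $\E_x\xi_x=0$, and the Euclidean length of $\xi_x(f)$ is at most $M\sqrt{nL}$.

Let $J_0,J_1,\ldots$ list the open intervals with rational endpoints. The algorithm produces assignments $f_t$, together with vectors $u_t(x)$ recording the total error made so far at $x$. Start with $f_0:=0$ and $u_0(x):=0$. At step $t$ we resample the clauses in
$$
I_t:=\{x\in V\colon f_t\text{ violates }x\text{ and }B(x,2n)\cap J_t=\{x\}\}.
$$
These lie at pairwise distances greater than $2n$. For $x\in I_t$, let $f_t^x$ be the lexicographically first assignment which agrees with $f_t$ outside $\Var(x)$ and satisfies
$$
\langle u_t(x),\xi_x(f_t^x)\rangle\le0.
$$
There is one because $\E_x\xi_x=0$. For each $x\in I_t$ let $f_{t+1}$ agree with $f_t^x$ on $\Var(x)$, and put $u_{t+1}(x):=u_t(x)+\xi_x(f_t^x)$. All other values and vectors stay as they were.

By the choice of $f_t^x$, a resampling of $x$ increases $|u_t(x)|^2$ by at most $nLM^2$. Hence
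\begin{equation}\label{err}
|u_k(x)|\le M\sqrt{nLm}\quad\text{if $x$ lies in at most $m$ of }I_0,\ldots,I_{k-1}.
\end{equation}
Each step is local and involves no arbitrary choices, so every $f_t$ is Borel. The routine verification is in the appendix.

\section{Construction of the potentials}\label{sec-pot}

\subsection{A local lemma for operators}\mbox{}

\begin{lemma}\label{ops}
Let $N$ be a finite set of clauses, $\Omega$ a finite set, and $\|\cdot\|$ a norm on $\R^\Omega$. For $x\in N$ let $T_x$ be an order-preserving linear operator on $\R^\Omega$ of norm at most $q$. Suppose that $T_x$ and $T_z$ commute unless $x$ and $z$ are neighbours. Then there is $\Phi\in\R^\Omega$ with
$$
\Phi\ge1,\qquad T_x\Phi\le\Phi\ \text{ for all }x\in N,\qquad\|\Phi\|\le K^{|N|}\|1\|,
$$
where $K$ depends only on $d$ and $q$.
\end{lemma}

\begin{proof}
Put $\kappa:=d/(d-1)$. By \eqref{ass} we have $q\kappa^{d-1}<1/d$, and therefore
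$$
\frac1{1-q\kappa^{d-1}}\le\kappa\qquad\text{and}\qquad q\kappa^d<1.
$$
For $S\subset N$, call $g\in\R^\Omega$ \emph{$S$-good} if $g\ge0$ and $T_zg\le g$ for all $z\in S$.

\begin{claim*}
Let $x\in N\setminus S$ have $k$ neighbours in $S$. For every $S$-good $g$ there is an $(S\cup\{x\})$-good $g'\ge g$ with $\|g'\|\le\|g\|/(1-q\kappa^k)$.
\end{claim*}

\begin{proof}[Proof of Claim]
We use induction on $|S|$. Let $S'$ be $S$ without the neighbours of $x$. The function $T_xg$ is $S'$-good, because $T_zT_xg=T_xT_zg\le T_xg$ for $z\in S'$. Put the $k$ neighbours back one at a time, applying the induction hypothesis each time (if $k=0$ there is nothing to do). Each of them has at most $d-1$ neighbours in $S$, since $x\notin S$, so each costs a factor of at most $\kappa$ in the norm. We obtain an $S$-good function $g_1\ge T_xg$ with $\|g_1\|\le q\kappa^k\|g\|$.

Repeating this gives $S$-good functions $g_0=g,g_1,g_2,\ldots$ with $g_{i+1}\ge T_xg_i$ and $\|g_i\|\le(q\kappa^k)^i\|g\|$. Their sum $g'$ converges, obeys the required norm bound, is $S$-good, and is at least $g$. Finally, $T_xg'\le\sum_{i\ge0}g_{i+1}\le g'$.
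\end{proof}

Start from the $\emptyset$-good function $1$ and add the elements of $N$ one at a time. This gives $\Phi$, with $K:=1/(1-q\kappa^d)$.
\end{proof}

\subsection{From operators to potentials}\mbox{}

\begin{proof}[Proof of Proposition~\ref{pot}]
Let $N:=F\cup\partial F$ and $\Omega:=b^{\Var(F)}$. We view $\R^\Omega$ as the space of functions on $b^V$ which depend only on the variables in $\Var(F)$. For $x\in F$ let $a_x$ be the indicator function of the assignments violating $x$. For $x\in\partial F$ let $a_x$ be the constant $p$. In both cases $a_x$ lies in $\R^\Omega$, depends only on $\Var(x)$, and satisfies $0\le a_x\le1$ and $\E_xa_x\le p$. Define
$$
T_xg:=q^{-\eps}a_x\,\E_xg,\qquad\|g\|:=\max_{A\subset N}\ \max_{f}\ p^{-|A|}\,\E_A|g|(f).
$$
The operators $T_x$ preserve order. If $x\neq z$ are not neighbours, then $T_xT_zg=q^{-2\eps}a_xa_z\E_{\{x,z\}}g=T_zT_xg$.

To bound the norm of $T_x$ it suffices to consider $g\ge0$, since $|T_xg|\le T_x|g|$. For $A\subset N$ we have
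$$
\E_A(a_x\E_xg)\le
\begin{cases}
p\,\E_Ag&\text{if $x\in A$, as $\E_A=\E_A\E_x$ and $\E_xa_x\le p$,}\\
\E_{A\cup\{x\}}g&\text{if $x\notin A$, as $a_x\le1$.}
\end{cases}
$$
Both bounds are at most $p^{|A|+1}\|g\|$, so $\|T_xg\|\le q^{-\eps}p\|g\|=q\|g\|$.

Take $\Phi$ from Lemma~\ref{ops}. Since $\|1\|=p^{-|N|}$, we have $1\le\Phi\le\|\Phi\|\le(K/p)^{|N|}$. The inequality $T_x\Phi\le\Phi$ says that $\E_x\Phi(f)\le q^\eps\Phi(f)$ if $x\in F$ is violated by $f$, and that $\E_x\Phi\le\Phi/q$ if $x\in\partial F$. By concavity of the logarithm, $h_F:=\log_{1/q}\Phi$ is as required, with $C_0:=\log_{1/q}(K/p)$.
\end{proof}

\section{Local Lemma on Borel graphs of slow growth}

\subsection{Analysis of the algorithm}\label{analysis}\mbox{}

\begin{theorem}\label{main}
Let $\mathbf R$ be a Borel local rule on a Borel graph $G$. Suppose that each clause has at most $d\ge2$ neighbours, that \eqref{ass} holds for some $q,\eps>0$, and that for some $n\ge1$ we have
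$$
L=\max_{x\in V}|B(x,n)|<(1+\eps)^n.
$$
Then the algorithm of Subsection~\ref{alg} resamples each clause a bounded number of times, and $f_0,f_1,\ldots$ converge pointwise to a Borel function satisfying $\mathbf R$.
\end{theorem}

\begin{proof}
Fix $k$, and let $c(x)$ be the number of $t<k$ with $x\in I_t$. Since $c\le k$, this function attains its maximum $m$ at some clause $y$. We bound $m$ independently of $k$, and may assume $m\ge1$. Put $c_r:=\sum_{x\in B(y,r)}c(x)$, so that $c_0=m$ and $c_n\le Lm$.

Let $0\le r<n$ and $h:=h_{y,r}$. Only resamplings in $B(y,r+1)$ can affect $h$, and this ball contains at most one element of $I_t$. If it contains none, then $h(f_{t+1})=h(f_t)$. If it contains $x\in I_t$, then $h(f_{t+1})=h(f_t^x)$ and $\E_xh(f_t^x)=\E_xh(f_t)$, so
$$
h(f_{t+1})-h(f_t)=\big(\E_xh(f_t)-h(f_t)\big)+\xi_x(f_t^x)_{y,r}.
$$
By Proposition~\ref{pot}, the bracket is at most $-\eps$ if $x\in B(y,r)$, and at most $1$ otherwise. Summing over $t<k$ gives
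$$
-M\le h(f_k)-h(f_0)\le-\eps c_r+(c_{r+1}-c_r)+\sum_{x\in B(y,r+1)}u_k(x)_{y,r}.
$$
By \eqref{err}, with $C:=M+LM\sqrt{nL}$ we obtain
$$
c_{r+1}\ge(1+\eps)c_r-C\sqrt m.
$$
Applying this for $r=0,\ldots,n-1$ yields
$$
Lm\ge c_n\ge(1+\eps)^nm-n(1+\eps)^nC\sqrt m.
$$
As $L<(1+\eps)^n$, this bounds $m$ independently of $k$.

A variable belongs to at most $d+1$ clauses, so its value changes only finitely often. Thus the Borel functions $f_t$ converge pointwise to a Borel function $f$. Suppose that $f$ violates $x$. Then so does $f_t$ for all large $t$. Since $B(x,2n)$ is finite, infinitely many of the intervals $J_t$ meet it exactly in $x$. Hence $x$ is resampled infinitely often, which is a contradiction.
\end{proof}

\subsection{Borel Local Lemma}\mbox{}

\begin{proof}[Proof of Theorem~\ref{bll}]
The numbers $s_j:=(j-1)^{j-1}/j^j=\frac1j(1-\frac1j)^{j-1}$ are strictly decreasing, and $s_j>\frac1{ej}$. By assumption $p(x)<s_\De$ for all $x$.

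If $\De\ge3$, put $d:=\De-1$, choose $q$ with $s_\De<q<s_d$, and define $\eps>0$ by $q^{1+\eps}=s_\De$. Then \eqref{ass} holds. The growth assumption provides $n$ with $\max_x|B(x,n)|<(1+\eps)^n$, and Theorem~\ref{main} applies.

If $\De\le2$, each component of $\Rel(G)$ has at most $\De$ clauses, and their values $p(x)$ add up to less than $\De s_\De\le1$. So they can be satisfied simultaneously. Give the variables of each component the lexicographically first values which do this, and give all remaining variables the value $0$. This assignment is Borel by Lemma~\ref{local}.
\end{proof}

\appendix
\section{Standard facts on Borel functions}

Our graph $G$ is locally finite, since the sets $\Var(x)$ are finite and a variable belongs to at most $\De$ clauses. Let $\ell$ be a Borel labelling of $V\subset[0,1]$ by a countable set, and let $\rho\in\N$. Consider the subgraph of $G$ induced on the vertices within distance $\rho$ of $v$, where distance is now measured in $G$ with orientations ignored. The \emph{$\rho$-type} of $v$ is the isomorphism class of this finite oriented graph, together with its root $v$, its linear order and its labels.

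\begin{lemma}\label{local}
A function $V\to b$ whose value at $v$ depends only on the $\rho$-type of $v$ is Borel.
\end{lemma}

\begin{proof}
The Lusin--Novikov theorem \cite[Theorem~18.10]{Ke} states that a Borel subset of $V\times V$ with countable non-empty sections is a countable union of graphs of Borel maps $V\to V$. Apply it to the pairs at distance at most $1$, and take $\rho$-fold compositions. This gives Borel maps $\gamma_0,\gamma_1,\ldots$ such that $\{\gamma_i(v)\colon i\in\N\}$ is the set of vertices within distance $\rho$ of $v$. Having a given type is then expressed by quantifiers over the indices $i$ and by Borel conditions on the points $\gamma_i(v)$, concerning equality, order, edges and labels. So each of the countably many types occurs on a Borel set.
\end{proof}

\begin{lemma}
The assignments $f_t$ of Subsection~\ref{alg} are Borel.
\end{lemma}

\begin{proof}
Label $v$ by the set of words $\mathbf R(v)$ and the set $\{j<t\colon v\in J_j\}$. In Lemma~\ref{ops} clauses are added in increasing order, by our convention. Hence $h_F$ is determined by the ordered, labelled subgraph of $G$ induced on $N\cup\Var(N)$, where $N=F\cup\partial F$. Each of the first $t$ steps therefore computes the new value and vector at $v$ from the edges, order, labels, values and vectors within a bounded distance of $v$. By induction, $f_t(v)$ depends only on the $\rho$-type of $v$ for some $\rho$ independent of $v$, and Lemma~\ref{local} applies.
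\end{proof}

\end{document}
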